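\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.9cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Almost sure wave breaking for the Stochastic Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Crisan and Holm that a sufficiently steep inflection point turns vertical under the Stochastic Camassa-Holm (SCH) equation with spatially homogeneous noise. The proof uses It\^o's product rule once, and elementary calculus after that. It shows that the wave breaks with probability one, and that neither the required steepness nor the bound on the breaking time depends on the noise.
\end{abstract}

\section{The Camassa-Holm (CH) equation without noise}

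In advective form, the shallow water equation of Camassa and Holm \cite{CH1993} on the real line reads
\begin{equation}\label{CH}
U_t=F(U):=-UU_x-P_x\,,\qquad P:=K*\Big(U^2+\frac12U_x^2\Big)\ge0\,,\qquad K(x):=\frac12e^{-|x|}\,.
\end{equation}
We work with classical solutions of finite energy. A function $U$ on $\mathbb R\times[0,T)$ is called \emph{regular} if $t\mapsto U(\cdot,t)$ is continuous into $H^1(\mathbb R)$ and $U_x,U_{xx},U_{xxx}$ are continuous in $(x,t)$. It solves \eqref{CH} with initial profile $u_0$ if $U(t)=u_0+\int_0^tF(U)\,dr$ in $L^2$.

Since $K$ and $K'$ are bounded and $P_{xx}=P-U^2-\frac12U_x^2$, the function $F(U)$ and its first two $x$-derivatives are continuous. Hence a regular solution has continuous derivatives $U_t,U_{xt},U_{xxt}$, and
\begin{equation}\label{slope}
U_{xt}+UU_{xx}=U^2-P-\frac12U_x^2\,.
\end{equation}
Multiplying \eqref{CH} by $2U$ and \eqref{slope} by $2U_x$, and adding, gives
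\[
(U^2+U_x^2)_t+(UU_x^2+2UP)_x=0\,.
\]
The flux $UU_x^2+2UP$ is bounded in $L^1(\mathbb R)$ on compact time intervals, so $\|U\|_{H^1}^2=\int(U^2+U_x^2)\,dx$ is conserved. Consequently,
\begin{equation}\label{height}
2U^2(x,t)=\int_{-\infty}^x2UU_x\,dx'-\int_x^\infty2UU_x\,dx'\le\|u_0\|_{H^1}^2\,.
\end{equation}
Throughout, $a\ge0$ denotes any constant such that $2U^2\le a^2$ everywhere. By \eqref{height}, one may always take $a=\|u_0\|_{H^1}$.

\subsection{Steepening along a continuous path of inflection points}

The steepening mechanism of \cite{CH1993} rests on the vanishing of the term $UU_{xx}$ in \eqref{slope} at an inflection point, by which we mean a zero of $U_{xx}$. Such a point need not move differentiably. However, the slope there is differentiable as soon as the point moves continuously.

\begin{lemma}[Slope at an inflection point]\label{chain}
Let $U$ be a regular solution of \eqref{CH}, and let $y_t$, $0\le t<\theta\le T$, be a continuous path with $U_{xx}(y_t,t)=0$. Then $s_t:=U_x(y_t,t)$ is differentiable, and
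\begin{equation}\label{sdot}
\dot s_t=(U^2-P)(y_t,t)-\frac12s_t^2\le\frac12(a^2-s_t^2)\,.
\end{equation}
\end{lemma}

\begin{proof}
By the mean value theorem, there are $t'$ between $t$ and $t+h$, and $\eta$ between $y_t$ and $y_{t+h}$, such that
\[
s_{t+h}-s_t=h\,U_{xt}(y_{t+h},t')+(y_{t+h}-y_t)\,U_{xx}(\eta,t)\,.
\]
By the intermediate value theorem, $\eta=y_r$ for some $r$ between $t$ and $t+h$. Thus $U_{xx}(\eta,r)=0$, and so $U_{xx}(\eta,t)=O(h)$ because $U_{xxt}$ is locally bounded. The last term above is therefore $o(h)$. Hence $\dot s_t=U_{xt}(y_t,t)$, and \eqref{slope} gives \eqref{sdot}.
\end{proof}

\begin{lemma}[Riccati inequality]\label{riccati}
Let $s$ be differentiable on $[0,\theta)$, with $\dot s\le\frac12(a^2-s^2)$ and $s_0<-a$. Then $s$ is decreasing, and
\begin{equation}\label{bound}
\theta\le t_*:=\frac{2}{|s_0|-a}\,,\qquad s_t\le-a-\frac{2}{t_*-t}\quad\text{for }0\le t<\theta\,.
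\end{equation}
\end{lemma}

\begin{proof}
Put $\rho:=-s-a$, so that $\rho_0>0$. While $\rho>0$, we have $\dot\rho\ge\frac12\rho(\rho+2a)\ge\frac12\rho^2$. Thus $\rho$ increases and stays positive, and $\frac{d}{dt}(1/\rho)\le-\frac12$. Integration gives $0<1/\rho_t\le(t_*-t)/2$, which is \eqref{bound}.
\end{proof}

\begin{remark}
The inequality in \eqref{sdot} and its use for wave breaking are due to Camassa and Holm \cite{CH1993}. Constantin and Escher \cite{CE1998} gave a rigorous version for the minimum of $U_x$, by proving that this minimum is differentiable almost everywhere in time. Lemma \ref{chain} takes the place of that result here, and it applies to inflection points other than the steepest one.
\end{remark}

\section{The Stochastic Camassa-Holm (SCH) equation with homogeneous noise}

The SCH equation studied by Crisan and Holm \cite{CrHo2018}, in the framework of \cite{Holm2015}, is
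\[
\mathsf dm+(\partial_xm+m\partial_x)\Big(u\,dt+\sum_i\xi^i\circ dW^i_t\Big)=0\,,\qquad m=u-u_{xx}\,,
\]
where the $W^i$ are independent Brownian motions. Their wave breaking theorem concerns constant coefficients $\xi^i$ with $\sigma^2:=\sum_i(\xi^i)^2<\infty$, and this is our setting too. Put $Z_t:=\sum_i\xi^iW_t^i$. Since $um_x+2u_xm=-(1-\partial_x^2)F(u)$, convolution with $K$ turns the SCH equation into
\begin{equation}\label{SCH}
\mathsf du=F(u)\,dt-u_x\circ dZ_t=\Big(F(u)+\frac{\sigma^2}{2}u_{xx}\Big)dt-u_x\,dZ_t\,.
\end{equation}
A \emph{local solution} is an adapted process $u$, defined before a stopping time $\tau$, whose paths are regular and which satisfies the It\^o form of \eqref{SCH} in $H^{-1}$ up to each of a sequence of stopping times $\tau_n\uparrow\tau$. Its initial profile $u_0$ is deterministic. The three spatial derivatives required here are also used in \cite{CrHo2018}.

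\subsection{The moving frame for the SCH equation}

\begin{lemma}[Removal of the noise]\label{frame}
Let $u$ be a local solution of \eqref{SCH}. Almost surely, $U(x,t):=u(x+Z_t,t)$ is a regular solution of \eqref{CH} on $[0,\tau)$, with initial profile $u_0$.
\end{lemma}

\begin{proof}
The function $U$ is regular because $Z$ is continuous. For $\phi\in C_c^\infty(\mathbb R)$, put $\phi_t:=\phi(\cdot-Z_t)$, so that $\mathsf d\phi_t=\frac{\sigma^2}{2}\phi_t''\,dt-\phi_t'\,dZ_t$ in $H^1$. It\^o's product rule for the pairing of $H^{-1}$ with $H^1$ gives
\[
\mathsf d\langle u,\phi_t\rangle=\langle F(u),\phi_t\rangle\,dt
-\Big(\int(u\phi_t)_x\,dx\Big)dZ_t+\frac{\sigma^2}{2}\Big(\int(u\phi_t)_{xx}\,dx\Big)dt\,.
\]
Both spatial integrals vanish. As $F$ commutes with translations, what remains is $\mathsf d\langle U,\phi\rangle=\langle F(U),\phi\rangle\,dt$. Now let $\phi$ run through a countable set that is dense in $L^2$.
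\end{proof}

In particular, \eqref{height} gives $2u^2\le\|u_0\|_{H^1}^2$ almost surely.

\begin{remark}
This change of frame is a well-known device. For the Burgers equation, see Flandoli, Gubinelli and Priola \cite{FGP2010} and the introduction of \cite{ABT2019}. Albeverio, Brze\'zniak and Daletskii \cite{ABD2021} also transform the SCH equation into a random PDE, in order to prove local well-posedness.
\end{remark}

\subsection{Wave breaking with probability one for SCH}

The theorem of \cite{CrHo2018} follows an inflection point $\nu_t$ of $u$ from an initial position $\bar x$ to the right of the maximum of $u_0$. It states that if $u_0'(\bar x)$ is sufficiently negative, then $s_t=u_x(\nu_t,t)$ becomes vertical in finite time with positive probability. Bendall, Cotter and Holm \cite{BCH2021} asked whether this probability equals one, and investigated the question numerically.

In \cite{CrHo2018} it is assumed that $\nu$ is a semimartingale and that $u_{xxx}(\nu_t,t)\ne0$. It is also taken for granted that the solution and the inflection point persist until the slope becomes vertical. We replace the first two assumptions by continuity of $\nu$. The third one we state explicitly: a path $\nu_t$, $0\le t<\theta$, is \emph{persistent} if either $\theta=\infty$ or $s$ is unbounded on $[0,\theta)$. Remark \ref{needed} shows that a statement about a prescribed inflection point needs this assumption, and Proposition \ref{steepest} dispenses with it for the steepest one.

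\begin{theorem}[Almost sure wave breaking for SCH]\label{main}
Let $u$ be a local solution of \eqref{SCH}. Let $a=\|u_0\|_{H^1}$, or let $a\ge0$ be any other constant with $2u^2\le a^2$ almost surely. Suppose that $u_0$ has an inflection point $\bar x$ with slope $s_0:=u_0'(\bar x)<-a$.

Then, with probability one, the following holds for every continuous path $\nu_t$, $0\le t<\theta\le\tau$, of inflection points of $u$ with $\nu_0=\bar x$. The slope $s_t=u_x(\nu_t,t)$ is decreasing and obeys \eqref{bound}. In particular, if the path is persistent, then the slope becomes vertical in finite time:
\[
\lim_{t\uparrow\theta}s_t=-\infty\,,\qquad\theta\le\frac{2}{|s_0|-a}\,.
\]
\end{theorem}

\begin{proof}
Fix a realisation for which $U$ in Lemma \ref{frame} solves \eqref{CH} and $2U^2\le a^2$. Then $y_t:=\nu_t-Z_t$ is a continuous path of inflection points of $U$, and $s_t=U_x(y_t,t)$. By Lemmas \ref{chain} and \ref{riccati}, $s$ is decreasing and \eqref{bound} holds. Thus $\theta<\infty$. For a persistent path, the decreasing function $s$ is then unbounded, so it tends to $-\infty$.
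\end{proof}

\begin{remark}[Comparison with \cite{CrHo2018}]
The original proof applies the It\^o-Wentzell formula along $\nu$, changes time in the resulting stochastic integral, and uses the law of the maximum of a Brownian motion with drift. None of these steps is needed above, and neither is any well-posedness or blow-up theorem for CH.

The condition on the slope is also less restrictive. If $M$ is a bound for $u^2$, which is how the constant $M$ is used in \cite{CrHo2018}, then we may take $a=\sqrt{2M}$. This is the threshold given there for the equation without noise, whereas the stochastic argument there requires a steeper slope, depending on $\sigma$.
\end{remark}

\begin{remark}[The noise term in the slope equation]
It is asserted in \cite{CrHo2018} that the probability of breaking is less than one, and that $s_t$ may become positive. Theorem \ref{main} excludes both. The discrepancy comes from the equation for $s_t$ in the arXiv version of that paper, whose noise coefficient is $\xi^is_t$. At an inflection point, $(\xi^iu_x)_x$ equals $\xi^i_xs_t$, and this is zero for constant $\xi^i$.

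Even for the equation as printed there, Lemma \ref{riccati} gives blow-up with positive probability. That equation has the form $\mathsf ds=(b_t-\frac12s^2)\,dt-s\circ dZ_t$, with $b_t\le a^2/2$. Choose $\varepsilon>0$ with $s_0<-e^\varepsilon a$, and make the usual substitution for linear noise, $g:=e^{Z}s$. While $|Z|\le\varepsilon$, we have
\[
\dot g=e^{Z}b-\frac12e^{-Z}g^2\le\frac12e^{-\varepsilon}\big(e^{2\varepsilon}a^2-g^2\big)\,.
\]
So $s$ reaches $-\infty$ by the time $t_1=2e^\varepsilon/(|s_0|-e^\varepsilon a)$ on the event $\{\sup_{t\le t_1}|Z_t|\le\varepsilon\}$, which has positive probability.
\end{remark}

\subsection{The steepest inflection point}

This subsection is not used in the proof of Theorem \ref{main}. It gives a version in which neither the solution nor the inflection point is assumed to exist, and whose deterministic content is classical \cite{CE1998}. We quote the local theory for CH \cite{LO2000,Da2001} in the following form. \emph{For $u_0\in H^4(\mathbb R)$, equation \eqref{CH} has a unique maximal solution $U\in C([0,T);H^4)\cap C^1([0,T);H^3)$. If $T<\infty$, then $U_x$ is unbounded on $\mathbb R\times[0,T)$.}

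\begin{proposition}\label{steepest}
Let $u_0\in H^4(\mathbb R)$ and $a=\|u_0\|_{H^1}$, and suppose that $\mu_0:=\min u_0'<-a$. Then \eqref{SCH} has a unique maximal solution with continuous paths in $H^4$. Its lifetime $T$ and the slope $\mu_t:=\min_xu_x(x,t)$ at its steepest inflection point are deterministic. Moreover, $T\le2/(|\mu_0|-a)$, and $\mu_t$ decreases to $-\infty$ as $t\uparrow T$.
\end{proposition}

\begin{proof}
By It\^o's formula, $u(x,t):=U(x-Z_t,t)$ solves \eqref{SCH} on $[0,T)$. By Lemma \ref{frame} and uniqueness for CH, any other such solution is a restriction of this one. Hence $\mu_t=\min_xU_x(x,t)$.

At any time $t_0$ with $\mu_{t_0}<-a$, start a particle path $\dot y=U(y,t)$ from a point where the minimum is attained. It exists on $[t_0,T)$, since $U$ is bounded and $C^1$. By \eqref{slope}, the slope along this path satisfies the inequality of Lemma \ref{riccati}, so $\mu_t\le\mu_{t_0}$ for $t\ge t_0$. Taking $t_0=0$ gives the bound on $T$ and shows that $\mu_t<-a$ for all $t$. Therefore $\mu$ is decreasing.

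Suppose that $\mu_t\ge-C$ on $[0,T)$. The momentum $m=U-U_{xx}$ satisfies $m_t+Um_x+2U_xm=0$, and so
\[
\frac{d}{dt}\int m^2\,dx=-3\int U_xm^2\,dx\le3C\int m^2\,dx\,.
\]
Then $U_x=K'*m$ is bounded on $\mathbb R\times[0,T)$, which contradicts $T<\infty$.
\end{proof}

\begin{remark}[Persistence cannot be omitted from Theorem \ref{main}]\label{needed}
The wave may break elsewhere before a prescribed inflection point turns vertical. Let $u_0\in H^4$, $a=\|u_0\|_{H^1}$ and $s_0<-a$. Since $P\le a^2/2$ and $s<0$, the identity in \eqref{sdot} gives $\frac{d}{dt}(a-s)\le\frac12(a-s)^2$. Hence $s$ cannot blow up before the time $2/(|s_0|+a)$. If $\mu_0<s_0-2a$, then by Proposition \ref{steepest} the smooth solution ends strictly earlier than this. An example is
\[
u_0(x)=\varepsilon^{1/2}\varphi\Big(\frac x\varepsilon\Big)+\delta^{1/2}\varphi\Big(\frac{x-1}{\delta}\Big)\,,\qquad0<\delta\ll\varepsilon\ll1\,,
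\]
where $\varphi\in C_c^\infty$ is a single nonnegative hump and $\bar x$ is the point of steepest descent on the taller hump. Here $a$ stays bounded, while $|s_0|$ and $|\mu_0|$ are of order $\varepsilon^{-1/2}$ and $\delta^{-1/2}$, respectively.
\end{remark}

\begin{remark}
Homogeneous noise thus affects the place at which the wave breaks, but not the time. When the $\xi^i$ depend on $x$, the change of frame in Lemma \ref{frame} no longer removes the noise. That case lies outside the theorem of \cite{CrHo2018}, and we make no claim about it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ABD2021} S. Albeverio, Z. Brze\'zniak and A. Daletskii, Stochastic Camassa-Holm equation with convection type noise, \emph{J. Differential Equations} 276 (2021), 404--432.

\bibitem{ABT2019} D. Alonso-Or\'an, A. Bethencourt de Le\'on and S. Takao, The Burgers' equation with stochastic transport: shock formation, local and global existence of smooth solutions, \emph{Nonlinear Differ. Equ. Appl.} 26 (2019); arXiv:1808.07821.

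\bibitem{BCH2021} T. M. Bendall, C. J. Cotter and D. D. Holm, Perspectives on the formation of peakons in the stochastic Camassa-Holm equation, \emph{Proc. R. Soc. A} 477 (2021), 20210224.

\bibitem{CH1993} R. Camassa and D. D. Holm, An integrable shallow water equation with peaked solitons, \emph{Phys. Rev. Lett.} 71 (1993), 1661--1664.

\bibitem{CE1998} A. Constantin and J. Escher, Wave breaking for nonlinear nonlocal shallow water equations, \emph{Acta Math.} 181 (1998), 229--243.

\bibitem{CrHo2018} D. Crisan and D. D. Holm, Wave breaking for the Stochastic Camassa-Holm equation, \emph{Physica D} 376--377 (2018), 138--143; arXiv:1707.09000.

\bibitem{Da2001} R. Danchin, A few remarks on the Camassa-Holm equation, \emph{Differential Integral Equations} 14 (2001), 953--988.

\bibitem{FGP2010} F. Flandoli, M. Gubinelli and E. Priola, Well-posedness of the transport equation by stochastic perturbation, \emph{Invent. Math.} 180 (2010), 1--53.

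\bibitem{Holm2015} D. D. Holm, Variational principles for stochastic fluid dynamics, \emph{Proc. R. Soc. A} 471 (2015), 20140963.

\bibitem{LO2000} Y. A. Li and P. J. Olver, Well-posedness and blow-up solutions for an integrable nonlinearly dispersive model wave equation, \emph{J. Differential Equations} 162 (2000), 27--63.

\end{thebibliography}

\end{document}
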